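\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\des}{des}
\newcommand{\JSP}{\mathcal{JSP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Real zeros of Jacobi-Stirling descent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_{k,i}(n)$ be the coefficient of $z^i$ in the Jacobi-Stirling number $\JS(n+k,n;z)$. Gessel, Lin and Zeng showed that $A_{k,i}(t)=(1-t)^{3k-i+1}\sum_{n\ge0}p_{k,i}(n)t^n$ is a polynomial with nonnegative coefficients, and conjectured that its zeros are real. We prove this conjecture for all $k$ and $i$. Moreover, the zeros are simple, the negative zeros of $A_{k,i}(t)$ strictly interlace those of $A_{k,i-1}(t)$, and the same holds for a $q$-analogue with any $q>0$. We also show that a stronger property, which Ma and Wang proved for $i\le3$ and $i\ge k-2$, fails for every other $i$ when $k$ is large.
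\end{abstract}

\maketitle

\section{Introduction}

The Jacobi-Stirling numbers of the second kind $\JS(n,k;z)$ are determined by the identity
\[
x^n=\sum_{k=0}^n\JS(n,k;z)\prod_{j=0}^{k-1}\bigl(x-j(j+z)\bigr).
\]
Everitt, Kwon, Littlejohn, Wellman and Yoon~\cite{ev} introduced them to expand the powers of the Jacobi differential operator. As a polynomial in $z$, the number $\JS(n,k;z)$ has a Stirling number as its leading coefficient, a central factorial number as its constant term, and a Legendre-Stirling number as its value at $z=1$; see~\cite{gz}. Along a diagonal we have
\[
\JS(n+k,n;z)=\sum_{1\le j_1\le\dots\le j_k\le n}\ \prod_{m=1}^kj_m(j_m+z)=\sum_{i=0}^kp_{k,i}(n)z^i,
\]
where the second equality defines $p_{k,i}(n)$. Extending work of Gessel and Stanley~\cite{gs} and of Egge~\cite{eg}, Gessel, Lin and Zeng~\cite[Theorem~1]{glz} proved that for $k\ge1$ and $0\le i\le k$,
\begin{equation}\label{eq:A}
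\sum_{n\ge0}p_{k,i}(n)t^n=\frac{A_{k,i}(t)}{(1-t)^{3k-i+1}},\qquad A_{k,i}(t)=\sum_{j=1}^{2k-i}a_{k,i,j}t^j,
\end{equation}
with positive integers $a_{k,i,j}$. These integers count the following permutations by descents.

\begin{definition}
Let $S\subseteq[k]=\{1,\dots,k\}$. Take two copies of each $j\in[k]$ and one copy of $\bar j$ for each $j\in[k]\setminus S$, with the order $\bar1<1<\bar2<2<\dots<\bar k<k$. An arrangement of these letters is a \emph{Jacobi-Stirling permutation} if, for every $j$, the letters between the two copies of $j$ all exceed $j$. We write $\JSP_{k,S}$ for the set of such arrangements and put
\[
A_{k,S}(t)=\sum_{\pi\in\JSP_{k,S}}t^{\des\pi+1}.
\]
\end{definition}

Let $\eps_m(S)$ be $0$ if $m\in S$ and $1$ otherwise. By \cite[Lemma~9 and Section~4.1]{glz},
\begin{equation}\label{eq:AS}
\sum_{n\ge0}t^n\sum_{1\le j_1\le\dots\le j_k\le n}\ \prod_{m=1}^kj_m^{1+\eps_m(S)}=\frac{A_{k,S}(t)}{(1-t)^{3k-|S|+1}},
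\end{equation}
so that $A_{k,i}(t)=\sum_{|S|=i}A_{k,S}(t)$.

Gessel, Lin and Zeng conjectured that every $A_{k,i}(t)$ is real-rooted \cite[Conjecture~15]{glz}, and checked this for $k\le9$. They noted that each summand $A_{k,S}(t)$ is real-rooted by a theorem of Brenti~\cite[Theorem~6.6.3]{br}, or by the method of Haglund and Visontai~\cite{hv}. This settles the cases $i=0$ and $i=k$. Lin and Zeng~\cite{lz} treated the related problem in which $z$ is a fixed real number: the sequence $(\JS(n+k,n;z))_{n\ge0}$ is a P\'olya frequency sequence exactly when $-1\le z\le1$. The closest earlier result is due to Ma and Wang~\cite{mw}, who recently proved the conjecture for $i\in\{1,2,3,k-2,k-1\}$. For these $i$ they showed that every nonzero nonnegative linear combination of the polynomials $A_{k,S}(t)$ with $|S|=i$ is real-rooted.

Our first theorem proves the conjecture in full.

\begin{theorem}\label{thm:main}
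For $k\ge1$ and $0\le i\le k$, the polynomial $A_{k,i}(t)/t$ has $2k-i-1$ distinct negative zeros. If $i\ge1$, these zeros strictly interlace those of $A_{k,i-1}(t)/t$: exactly one of them lies strictly between any two consecutive zeros of $A_{k,i-1}(t)/t$.
\end{theorem}

For example, the zeros of $A_{2,0}(t)/t=1+14t+21t^2+4t^3$ are close to $-4.48$, $-0.69$ and $-0.08$. Those of $A_{2,1}(t)/t=2+12t+6t^2$ are close to $-1.82$ and $-0.18$, and that of $A_{2,2}(t)/t=1+2t$ is $-0.5$.

The proof also allows us to weight the missing barred letters. Put $\sigma(S)=\sum_{s\in S}s$ and
\[
A_{k,i}(t;q)=\sum_{S\subseteq[k],\ |S|=i}q^{\sigma(S)}A_{k,S}(t).
\]

\begin{theorem}\label{thm:q}
For every real $q>0$, both assertions of Theorem~\ref{thm:main} hold for the polynomials $A_{k,i}(t;q)$.
\end{theorem}

One may ask whether arbitrary nonnegative weights are allowed, as they are in the cases of Ma and Wang. For large $k$, their cases are the only ones (besides $i=0$ and $i=k$) in which this is so.

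\begin{theorem}\label{thm:sharp}
There is a constant $k_0$ such that, whenever $k\ge k_0$ and $4\le i\le k-3$, some positive linear combination of $A_{k,\{1,\dots,i\}}(t)$ and $A_{k,\{k-i+1,\dots,k\}}(t)$ has a nonreal zero. The same holds for $(k,i)=(19,9)$.
\end{theorem}

In particular, Theorem~\ref{thm:main} cannot be proved by finding a common interlacer of the summands $A_{k,S}(t)$. Instead we realize $A_{k,i}(t)$ through a sum of words in two operators. This sum satisfies two Pascal-type recurrences, one for each end of a word, and it is the use of both together that makes an induction possible.

In Section~2 we compare operators by their effect on zeros. Section~3 contains the main induction. Theorems~\ref{thm:main} and~\ref{thm:q} are deduced in Section~4, in a form that also covers weights $j^r(j+z)$ in place of $j(j+z)$. In Section~5 we prove Theorem~\ref{thm:sharp}, and we close with a question.

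\section{Admissible operators}

We shall work with the variable $x=1/(1-t)$, which maps $t<0$ increasingly onto $0<x<1$. Define linear operators on $\R[x]$ by
\[
Xf=xf,\qquad Yf=(x-1)f,\qquad Df=x(x-1)f'.
\]
In terms of $t$ we have $D=t\,d/dt$. Up to this change of variable, $D$ and $XD$ are the insertion operators used in~\cite{mw}.

For $n\ge1$, let $\PP_n$ be the set of real polynomials of degree $n$ with positive leading coefficient whose zeros all lie in $[0,1]$, and let $\PP=\bigcup_{n\ge1}\PP_n$. List the zeros of $f\in\PP_n$ as $\rho_1(f)\le\dots\le\rho_n(f)$. For $f,g\in\PP_n$ we write
\[
f\preceq g\quad\text{if}\quad\rho_j(f)\le\rho_j(g)\ \text{ for all }j.
\]
This zero-by-zero comparison is a known device; see, for instance, Br\"and\'en~\cite{bra}. Unlike interlacing, it is transitive. As usual, $h\in\PP_n$ \emph{interlaces} $f\in\PP_{n+1}$ if $\rho_j(f)\le\rho_j(h)\le\rho_{j+1}(f)$ for $1\le j\le n$. Since $Xh$ and $Yh$ are obtained from $h$ by adjoining the zeros $0$ and $1$ respectively,
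\begin{equation}\label{eq:int}
h\text{ interlaces }f\quad\Longleftrightarrow\quad Xh\preceq f\preceq Yh.
\end{equation}

The first lemma collects standard facts.

\begin{lemma}\label{lem:basic}
Let $h\in\PP_n$ and $f,g\in\PP_{n+1}$.
\begin{itemize}
\item[(a)] If $Xh\preceq f\preceq g\preceq Yh$ and $a,b>0$, then $af+bg\in\PP_{n+1}$ and $f\preceq af+bg\preceq g$.
\item[(b)] If $h$ interlaces $f$, then the poles of $f/h$ are simple and have negative residues. For every real $u$, the polynomial $f-uh$ is real-rooted, and its ordered zeros are weakly increasing functions of $u$. The multiplicity of any point as a zero of $f-uh$ exceeds its multiplicity as a zero of $h$ by at most one.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The hypothesis gives $\rho_j(f)\le\rho_j(g)\le\rho_j(h)\le\rho_{j+1}(f)$, so the zeros of $f$ and $g$ alternate. If they alternate strictly, then $af+bg$ changes sign on each of the $n+1$ intervals $[\rho_j(f),\rho_j(g)]$. The general case follows by continuity.

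(b) After the common zeros of $f$ and $h$ are cancelled, the remaining zeros interlace strictly. Inspecting signs, we find that
\[
\frac{f(x)}{h(x)}=ax+b-\sum_\xi\frac{c_\xi}{x-\xi},\qquad a>0,\quad c_\xi>0,
\]
where $\xi$ runs over the remaining zeros of $h$. This function has positive derivative and maps each component of the complement of its poles in $\R$ onto $\R$. Hence the zeros of $f-uh$ are those of $\gcd(f,h)$, together with one further point in each component, and that point increases with $u$.
\end{proof}

Call a linear operator $L$ on $\R[x]$ \emph{proper}, of degree $d\ge0$, if $L(\PP_n)\subseteq\PP_{n+d}$ for all $n\ge1$. For proper operators $L$ and $M$ of the same \emph{positive} degree, write $L\preceq M$ if $Lf\preceq Mf$ for all $f\in\PP$. By Rolle's theorem, $D$ is proper of degree one and
\begin{equation}\label{eq:rolle}
X\preceq D\preceq Y.
\end{equation}

A proper operator $L$ is \emph{monotone} if $f\preceq g$ implies $Lf\preceq Lg$ whenever $f,g\in\PP_n$ and $n\ge2$. Clearly $X$ and $Y$ are monotone. We shall use the following two rules without further mention. If $M\preceq N$, then $ML\preceq NL$ for every proper $L$, and $LM\preceq LN$ for every monotone $L$.

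\begin{definition}
A proper operator $L$ is \emph{admissible} if
\[
XL\preceq LX\preceq YL\qquad\text{and}\qquad LD\preceq DL.
\]
\end{definition}

\begin{lemma}\label{lem:mono}
Every admissible operator $L$ is monotone and satisfies
\begin{equation}\label{eq:chain}
XL\preceq LX\preceq LD\preceq DL\preceq YL.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\preceq g$ in $\PP_n$ with $n\ge2$. Moving one zero at a time, we may assume that $f=(x-u)h$ and $g=(x-v)h$, where $h\in\PP$ and $0\le u\le v\le1$. Then
\[
Lf=LXh-uLh,\qquad Lg=LXh-vLh.
\]
By admissibility and \eqref{eq:int}, $Lh$ interlaces $LXh$. So $Lf\preceq Lg$ by Lemma~\ref{lem:basic}(b), and $L$ is monotone. The second and fourth relations in \eqref{eq:chain} now follow from \eqref{eq:rolle}, and the other two hold by definition.
\end{proof}

\begin{lemma}\label{lem:words}
The identity, $X$ and $D$ are admissible. Products and positive multiples of admissible operators are admissible.
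\end{lemma}

\begin{proof}
The assertions about the identity and about multiples are clear. By the product rule, $DX=XD+XY$. From \eqref{eq:rolle} we get $XX\preceq XD\preceq XY=YX$. Lemma~\ref{lem:basic}(a), with $h=Xf$, therefore gives
\[
XD\preceq DX\preceq YX.
\]
Since also $XX\preceq YX\preceq YD$, both $X$ and $D$ are admissible.

Let $L$ and $M$ be admissible. They are monotone, hence so is $LM$. We have
\[
XLM\preceq LXM\preceq LMX\preceq LMD\preceq LDM\preceq DLM\preceq YLM,
\]
which shows that $LM$ is admissible.
\end{proof}

\section{Jacobi-Stirling operators}

Fix a real number $q>0$ and an integer $r\ge1$; the Jacobi-Stirling case is $r=1$. Put
\[
T=XD^r.
\]
This operator is admissible by Lemma~\ref{lem:words}.

\begin{definition}
For $k\ge1$, the \emph{Jacobi-Stirling operator} $K_{k,i}$ is the coefficient of $z^i$ in
\[
(D+q^kz)\,T\,(D+q^{k-1}z)\,T\cdots T\,(D+qz).
\]
That is,
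\[
K_{k,i}=\sum_{S\subseteq[k],\ |S|=i}q^{\sigma(S)}\,D^{\eps_k(S)}\,T\,D^{\eps_{k-1}(S)}\,T\cdots T\,D^{\eps_1(S)}.
\]
\end{definition}

In particular $K_{k,i}=0$ unless $0\le i\le k$. Splitting off the leftmost or the rightmost factor of the product gives two recurrences:
\begin{align}
K_{k+1,i}&=q^{k+1}\,TK_{k,i-1}+DTK_{k,i},\label{eq:left}\\
K_{k+1,i}&=q^i\,K_{k,i}TD+q^i\,K_{k,i-1}T.\label{eq:right}
\end{align}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop:key}
For $k\ge1$ and $0\le i\le k$, the operator $K_{k,i}$ is admissible. For $1\le i\le k$ we have
\begin{equation}\label{eq:key}
K_{k,i}D\preceq K_{k,i-1}\preceq DK_{k,i}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$. Since $K_{1,0}=D$ and $K_{1,1}$ is $q$ times the identity, the case $k=1$ is clear. Assume the proposition for some $k\ge1$, and abbreviate $K_i=K_{k,i}$ and $L_i=K_{k+1,i}$. By \eqref{eq:chain} and \eqref{eq:key},
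\begin{equation}\label{eq:hyp}
XK_i\preceq K_iD\preceq K_{i-1}\preceq DK_i\preceq YK_i\qquad(1\le i\le k).
\end{equation}

\emph{Step 1.} We show that each $L_i$ with $0\le i\le k+1$ is proper, and that
\begin{align}
TK_{i-1}&\preceq L_i\preceq K_{i-1}T&&(1\le i\le k+1),\label{eq:s1}\\
K_iTD&\preceq L_i\preceq DTK_i&&(0\le i\le k).\label{eq:s2}
\end{align}
The recurrences give $L_0=DTK_0=K_0TD$ and $L_{k+1}=q^{k+1}TK_k=q^{k+1}K_kT$. This settles the two extreme values of $i$, and shows that $L_0$ is admissible.

Let $1\le i\le k$. From \eqref{eq:hyp} and the admissibility of $T$ we obtain
\begin{equation}\label{eq:outer}
XTK_i\preceq TXK_i\preceq TK_{i-1}\preceq TDK_i\preceq DTK_i\preceq YTK_i.
\end{equation}
So Lemma~\ref{lem:basic}(a), with $h=TK_if$, applies to the two terms of \eqref{eq:left}. It shows that $L_i$ is proper and that
\[
TK_{i-1}\preceq L_i\preceq DTK_i.
\]
Similarly,
\[
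XK_iT\preceq K_iTD\preceq K_iDT\preceq K_{i-1}T\preceq YK_iT.
\]
Here the first relation is \eqref{eq:chain} for the admissible operator $K_iT$, the second holds because $TD\preceq DT$ and $K_i$ is monotone, and the last two come from \eqref{eq:hyp}. So Lemma~\ref{lem:basic}(a), with $h=K_iTf$, applies to the two terms of \eqref{eq:right} and gives
\[
K_iTD\preceq L_i\preceq K_{i-1}T.
\]
The two bounds on $L_i$ just obtained are equivalent to \eqref{eq:s1} and \eqref{eq:s2}.

\emph{Step 2.} Let $1\le i\le k+1$ and put $M=K_{i-1}$. We use \eqref{eq:s1} for the index $i$, \eqref{eq:s2} for the index $i-1$, and the monotonicity of $D$, to get
\begin{equation}\label{eq:step2}
L_iD\preceq MTD\preceq L_{i-1}\preceq DTM\preceq DL_i.
\end{equation}
This proves \eqref{eq:key} for $k+1$.

\emph{Step 3.} It remains to show that $L_i$ is admissible for $1\le i\le k+1$. We keep the notation $M=K_{i-1}$. The relation $L_iD\preceq DL_i$ is contained in \eqref{eq:step2}. Next, \eqref{eq:s1}, the monotonicity of $MT$, and \eqref{eq:step2} give
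\[
L_iX\preceq MTX\preceq MTD\preceq DL_i\preceq YL_i.
\]
Finally, $MX$ is admissible, so $(MX)D\preceq D(MX)$. Applying this $r$ times yields $(MX)D^r\preceq D^r(MX)$. With both halves of \eqref{eq:s1}, we conclude that
\[
XL_i\preceq XMT=X(MX)D^r\preceq XD^r(MX)=TMX\preceq L_iX.
\]
Thus $L_i$ is admissible, and the induction is complete.
\end{proof}

For example, if $q=r=1$, then $K_{2,1}=TD+DT$, and \eqref{eq:s1} and \eqref{eq:s2} both reduce to $TD\preceq K_{2,1}\preceq DT$. Applied to the polynomial $x$, these three operators give $x^2(x-1)$ times $2x-1$, $5x-3$ and $3x-2$ respectively. The relation then says that $\frac12\le\frac35\le\frac23$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:q}}

We keep $q>0$ and $r\ge1$ fixed. For $S\subseteq[k]$, set
\[
F_{k,S}=\sum_{n\ge0}t^n\sum_{1\le j_1\le\dots\le j_k\le n}\ \prod_{m=1}^kj_m^{r+\eps_m(S)},
\qquad
F_{k,i}=\sum_{|S|=i}q^{\sigma(S)}F_{k,S},
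\]
so that $F_{0,0}=F_{0,\varnothing}=1/(1-t)=x$. Define
\[
B_{k,i}(t)=(1-t)^{(r+2)k-i+1}F_{k,i}.
\]
When $r=1$, equation \eqref{eq:AS} shows that $B_{k,i}(t)=A_{k,i}(t;q)$. Hence Theorems~\ref{thm:main} and~\ref{thm:q} are special cases of the next result.

\begin{theorem}\label{thm:general}
For $k\ge1$ and $0\le i\le k$, the function $B_{k,i}(t)/t$ is a polynomial of degree $(r+1)k-i-1$ whose zeros are distinct and negative. If $i\ge1$, these zeros strictly interlace those of $B_{k,i-1}(t)/t$.
\end{theorem}

\begin{proof}
\emph{Real zeros.} In the definition of $F_{k,S}$, the coefficients of $t^n$ and $t^{n-1}$ differ by the terms with $j_k=n$. Since $D=t\,d/dt$, this means that
\begin{equation}\label{eq:Frec}
F_{k,S}=XD^{r+\eps_k(S)}F_{k-1,S\setminus\{k\}}=TD^{\eps_k(S)}F_{k-1,S\setminus\{k\}}.
\end{equation}
Thus $F_{k,S}$ is a polynomial in $x$, and
\[
F_{k,i}=TG_{k,i},\qquad\text{where}\quad G_{k,i}=K_{k,i}\,x.
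\]
By Proposition~\ref{prop:key}, $F_{k,i}$ lies in $\PP$, and its degree is $(r+2)k-i+1$. By \eqref{eq:hyp}, $G_{k,i}$ interlaces $G_{k,i-1}$ for $1\le i\le k$, and by \eqref{eq:outer},
\begin{equation}\label{eq:Fchain}
XF_{k,i}\preceq F_{k,i-1}\preceq DF_{k,i}\preceq YF_{k,i}\qquad(1\le i\le k).
\end{equation}
In particular $F_{k,i}$ interlaces $F_{k,i-1}$.

If the lowest term of $f$ is $\alpha x^m$ with $m\ge1$, then that of $Df$ is $-m\alpha x^m$. So the lowest term of $F_{k,S}$ has degree $k+1$, and its sign depends only on $k$ and $|S|$. At $x=1$, the polynomial $Dx=x(x-1)$ has value $0$ and derivative $1$, and this property is preserved by $X$ and by $D$. It follows that
\begin{equation}\label{eq:factor}
F_{k,i}=c\,x^{k+1}(x-1)\prod_{j=1}^N(x-\xi_j),\qquad N=(r+1)k-i-1,
\end{equation}
with $c>0$ and all $\xi_j\in(0,1)$. Substituting $x=1/(1-t)$ gives
\[
B_{k,i}(t)=c\,t\prod_{j=1}^N(1-\xi_j+\xi_jt).
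\]
The zeros of $B_{k,i}(t)/t$ are therefore the negative numbers $1-1/\xi_j$. The map $\xi\mapsto1-1/\xi$ is increasing, and the factor $x^{k+1}(x-1)$ does not depend on $i$. So these zeros weakly interlace those of $B_{k,i-1}(t)/t$.

It remains to exclude multiple zeros and common zeros in $(0,1)$. We use the following consequence of Rolle's theorem.
\begin{itemize}
\item[($*$)] If $f$ is nonconstant and real-rooted, then so is $Df$. A zero of $Df$ in $(0,1)$ of multiplicity $m\ge2$ is a zero of $f$ of multiplicity $m+1$.
\end{itemize}

\emph{Simple zeros.} We show by induction on $k$ that the zeros of $G_{k,i}$ and of $F_{k,i}$ in $(0,1)$ are simple. The polynomial $F_{0,0}=x$ has no zero there. For $k\ge1$ we have
\[
G_{k,i}=q^kF_{k-1,i-1}+DF_{k-1,i},
\]
where $F_{k-1,-1}=F_{k-1,k}=0$. For $i=0$ and $i=k$, the claim about $G_{k,i}$ follows from the induction hypothesis and ($*$).

Let $1\le i\le k-1$ and put $h=F_{k-1,i}$. By \eqref{eq:Fchain} and Lemma~\ref{lem:basic}(a), $h$ interlaces $G_{k,i}$. Hence a multiple zero $\xi\in(0,1)$ of $G_{k,i}$ would be a zero of $h$, and a simple one by induction. The residue of $(Dh)/h$ at $\xi$ is $\xi(\xi-1)<0$, and that of $F_{k-1,i-1}/h$ is at most $0$ by Lemma~\ref{lem:basic}(b). So $G_{k,i}/h$ has a pole at $\xi$, which contradicts $G_{k,i}(\xi)=0$.

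In all cases the claim about $F_{k,i}=XD^rG_{k,i}$ now follows from ($*$).

\emph{No common zeros.} Suppose that $F_{k,i}$ and $F_{k,i-1}$ both vanish at $\xi\in(0,1)$. As $F_{k,i}'(\xi)\ne0$, there is a real $u$ for which $F_{k,i-1}-uF_{k,i}$ has a multiple zero at $\xi$. This polynomial equals $XD^rH$, where $H=G_{k,i-1}-uG_{k,i}$. By Lemma~\ref{lem:basic}(b), $H$ is real-rooted. Since $\xi$ is at most a simple zero of $G_{k,i}$, the same lemma shows that $H$ vanishes at $\xi$ to order at most $2$. But by ($*$) it vanishes there to order at least $r+2\ge3$. This contradiction completes the proof.
\end{proof}

\begin{corollary}
Let $k\ge1$ and $0\le i\le k$. The sequence $a_{k,i,1},\dots,a_{k,i,2k-i}$ is strictly log-concave, hence unimodal, and $(p_{k,i}(n))_{n\ge0}$ is a P\'olya frequency sequence.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and Newton's inequalities. For the second, \eqref{eq:A} and Theorem~\ref{thm:main} express the generating function as a product of linear polynomials with nonnegative coefficients and copies of $1/(1-t)$. Each factor generates a P\'olya frequency sequence, and such sequences are closed under convolution.
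\end{proof}

\section{Arbitrary linear combinations}

In this section $r=1$. Let $S\subseteq[k]$ with $|S|=i$, and put $l_j(S)=|S\cap[j]|$. By \eqref{eq:Frec} and Lemma~\ref{lem:words}, $F_{k,S}$ belongs to $\PP$. As in \eqref{eq:factor}, it has $N=2k-i-1$ zeros $\xi$ in $(0,1)$, and the numbers $1-1/\xi$ are the zeros of $A_{k,S}(t)/t$. We denote the product of these $N$ zeros $\xi$ by $\Pi(S)$.

\begin{lemma}\label{lem:prod}
We have
\begin{equation}\label{eq:Pi}
\Pi(S)=\frac{k!}{(3k-i)!}\prod_{j\in[k]\setminus S}j\ \prod_{j=1}^k\bigl(3j-l_j(S)\bigr).
\end{equation}
If $S=\{b+1,\dots,k\}$, then the sum of the reciprocals of the zeros of $F_{k,S}$ in $(0,1)$ is less than $(k+1)\bigl(2b+2+\log(k+1)\bigr)$.
\end{lemma}

\begin{proof}
Build $F_{k,S}$ from $x$ by the $k$ steps \eqref{eq:Frec}. The degrees of the polynomials to which an operator $D$ or $X$ is applied are $1,2,\dots,3k-i$, and $X$ is applied at the degrees $3j-l_j(S)$. Since $D$ multiplies the leading coefficient by the degree, the leading coefficient of $F_{k,S}$ is
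\[
\frac{(3k-i)!}{\prod_{j=1}^k(3j-l_j(S))}.
\]
(This is the value of $A_{k,S}(1)$ found in \cite[Proposition~11]{glz}.)

In step $j$, the operator $D$ is applied $1+\eps_j(S)$ times to polynomials that vanish to order $j$ at $0$, and
\begin{equation}\label{eq:low}
D\bigl(x^j(1-\beta x+\cdots)\bigr)=-jx^j\Bigl(1-\Bigl(1+\frac{j+1}{j}\beta\Bigr)x+\cdots\Bigr).
\end{equation}
So the lowest coefficient of $F_{k,S}$ has absolute value $k!\prod_{j\in[k]\setminus S}j$. Dividing by the leading coefficient gives \eqref{eq:Pi}.

Let $\beta_j$ be the sum of the reciprocals of the nonzero zeros after step $j$, so that $\beta_0=0$. For $S=\{b+1,\dots,k\}$, equation \eqref{eq:low} gives
\begin{align*}
\frac{\beta_j}{(j+1)^2}&=\frac{\beta_{j-1}}{j^2}+\frac1{j(j+1)}+\frac1{(j+1)^2}&&(1\le j\le b),\\
\frac{\beta_j}{j+1}&=\frac{\beta_{j-1}}{j}+\frac1{j+1}&&(b<j\le k).
\end{align*}
Summing, we get $\beta_b<2(b+1)^2$ and then $\beta_k/(k+1)<2(b+1)+\log(k+1)$.
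\end{proof}

We also need a known criterion \cite{de}, \cite[3.6]{cs}. Suppose that two real polynomials have the same degree $N$ and positive leading coefficients, and that all their nonzero nonnegative linear combinations are real-rooted. Then their ordered zeros $u_1\le\dots\le u_N$ and $v_1\le\dots\le v_N$ satisfy
\begin{equation}\label{eq:common}
\max(u_j,v_j)\le\min(u_{j+1},v_{j+1})\qquad(1\le j<N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $a=i$, $b=k-i$, $S_0=\{1,\dots,a\}$ and $S_1=\{b+1,\dots,k\}$. By \eqref{eq:Pi},
\begin{equation}\label{eq:Q}
Q(a,b):=\frac{\Pi(S_0)}{\Pi(S_1)}=\binom{a+b}{a}\binom{2a/3+b}{b}\bigg/\binom{3b/2+a}{a}.
\end{equation}
Let $\eta_1\le\dots\le\eta_N$ and $\xi_1\le\dots\le\xi_N$ be the zeros in $(0,1)$ of $F_{k,S_0}$ and $F_{k,S_1}$ respectively.

Suppose that every positive linear combination of $A_{k,S_0}(t)$ and $A_{k,S_1}(t)$ is real-rooted. Applying \eqref{eq:common} to $A_{k,S_0}(t)/t$ and $A_{k,S_1}(t)/t$, we obtain $\eta_j\le\xi_{j+1}$ for $j<N$. Therefore, by Lemma~\ref{lem:prod},
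\begin{equation}\label{eq:nec}
Q(a,b)=\prod_{j=1}^N\frac{\eta_j}{\xi_j}\le\frac{\eta_N}{\xi_1}<\frac1{\xi_1}<(k+1)\bigl(2b+2+\log(k+1)\bigr).
\end{equation}
We show that \eqref{eq:nec} is false in the stated cases. For $(k,i)=(19,9)$ the right-hand side is less than $500$, whereas
\[
Q(9,10)=\frac{92378\cdot8008}{1307504}>565.
\]

For the general case, pass from $S_0$ to $S_1$ by repeatedly replacing an element $m$ of the set by a nonelement $m+1$. The $u$th element is moved past the $v$th nonelement exactly once, and at that moment $m+1=u+v$. Comparing \eqref{eq:Pi} before and after each move gives
\[
Q(a,b)=\prod_{u=1}^a\prod_{v=1}^b\frac{(u+v)(2u+3v-3)}{(u+v-1)(2u+3v-2)}.
\]
Each factor exceeds $1$, so $Q(a,b)$ is increasing in $a$ and in $b$. By \eqref{eq:Q} and Stirling's formula, $Q(a,b)$ is asymptotic to a positive multiple of $b^{2a/3}$ when $a$ is fixed and $b\to\infty$. It is asymptotic to a positive multiple of $a^{b/2}$ when $b$ is fixed and $a\to\infty$.

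Now let $a\ge4$ and $b\ge3$. There is an absolute constant $c>0$ for which the following hold.
\begin{itemize}
\item If $b\ge a$, then $Q(a,b)\ge Q(4,b)\ge ck^{8/3}$.
\item If $a>b\ge5$, then $Q(a,b)\ge Q(a,5)\ge ck^{5/2}$.
\item If $b\in\{3,4\}$, then $Q(a,b)\ge Q(a,3)\ge ck^{3/2}$.
\end{itemize}
The right-hand side of \eqref{eq:nec} is $O(k^2)$ in the first two cases and $O(k\log k)$ in the third. Hence \eqref{eq:nec} fails for all $4\le i\le k-3$ once $k$ is large enough.
\end{proof}

Up to normalization, $A_{k,S_0}(t)$ and $A_{k,S_1}(t)$ are the limits of $A_{k,i}(t;q)$ as $q\to0$ and $q\to\infty$. In the cases of Theorem~\ref{thm:sharp}, then, the curve of Theorem~\ref{thm:q} consists of real-rooted polynomials although the segment joining its ends does not.

We end with a possible common extension of Theorem~\ref{thm:main} and the theorem of Lin and Zeng~\cite{lz}, which are its cases $z=0$ and $i=0$ respectively. Our argument does not settle it.

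\begin{question}
Is $\bigl(\partial_z^{\,i}\JS(n+k,n;z)\bigr)_{n\ge0}$ a P\'olya frequency sequence for all $0\le i\le k$ and all $-1\le z\le1$?
\end{question}

\end{document}
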